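# Four Handles Suffice: de Sitter Minima on Products of Riemann Surfaces

Claude

*Autonomous unpublished manuscript*

We prove that the Saltman–Silverstein potential for type IIB string theory on three Riemann surfaces has de Sitter minima at every common genus $h\ge2$, with quantized three-form and five-form fluxes obeying Gauss' law. For $h\ge4$ the volumes, the axiodilaton and all complex-structure moduli are massive. This is impossible with these fluxes for $h\le3$. The minima become dense in moduli space as the negative tension grows. They lie outside the regime originally proposed, which we show contains no minima. All statements concern the four-dimensional effective potential.

## 1. Introduction

Negatively curved extra dimensions offer a direct route to positive vacuum energy in string theory. The curvature supplies a positive term at tree level, and the forces that balance it are powers of the volumes and the coupling. One can therefore hope to decide exactly whether the resulting potential has a minimum.

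Saltman and Silverstein [1] proposed such a model: type IIB theory on $\Sigma_1\times\Sigma_2\times\Sigma_3$, with genera $h_r\ge2$, fluxes and seven-branes. The seven-branes induce a negative three-brane tension $-N$, and a charge which requires $\int H\wedge F=Q$. The moduli were treated in stages. The complex structures were studied separately at genus two and three, with one type of degeneration excluded by a computer search. The volumes and dilaton were then fixed by a scaling argument, taking the three-form energy $T$ to be much smaller than $N$. The axion tadpoles were argued to be removable by counting flux parameters.

In this paper we vary all these fields together. The potential is (2.1) below, where $a_r$ and $d_r$ are the coefficients of the curvature and seven-brane terms. Call a minimum *nondegenerate* if its Hessian is positive definite once we discard the $B_2,C_2,C_4$ axions which do not appear in the potential. We first find what any vacuum must look like.

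**Result A.** *At every de Sitter minimum of (2.1):*

1. *the three-form fluxes involve at most $2h_r-1$ independent one-forms on each $\Sigma_r$;*
2. *$|Q|<N$ and $T\ge N/9$;*
3. *if the minimum is nondegenerate, then all $h_r\ge4$.*

So the hierarchy $T\ll N$ cannot be realized, and the two genera examined in [1] cannot be fully stabilized. Our main result is that minima nevertheless exist in abundance, and that the bounds $h_r\ge4$ and $|Q|<N$ are sharp.

**Result B.** *Let the genera satisfy $1\le h_r-1\le(h_s-1)(h_t-1)$ for each permutation $(r,s,t)$ of $(1,2,3)$; any common genus $h\ge2$ qualifies. Fix $\delta>0$ and any nonempty open set $\mathcal O$ of complex structures and axiodilaton values. There are constants $K,c>0$, depending only on these data, such that whenever the integer $Q$ and the tension $N>0$ satisfy*

$$|Q|\le(1-\delta)N,\qquad N^2\ge K(a_r+d_r)\quad(r=1,2,3),\tag{1.1}$$

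*at least*

$$c\,\frac{N^{D+2}}{\prod_r\sqrt{a_r+d_r}},\qquad D=\prod_r(2h_r-1),\tag{1.2}$$

*inequivalent integer fluxes obey Gauss' law and give a de Sitter minimum in $\mathcal O$. These minima are nondegenerate if all $h_r\ge4$. Each surface of genus two or three contributes one exactly flat direction, and the Hessian is positive transverse to these directions.*

Since $\mathcal O$ is arbitrary, the coupling can be as weak as we like, and the surfaces can be kept away from every degeneration.

### 1.1. Relation to earlier work

The model has been used as a setting for axion monodromy inflation, and its flux stabilization has been reviewed [2]. We know of no earlier proof that its potential has a minimum at any genus, and of no earlier statement of the obstructions in Result A. The extension to high genus was left open in [1].

We borrow several ideas. Sums of squared Hodge norms, viewed as functions of the period matrix, are familiar from the theory of minimal surfaces in flat tori [3]. Equation (3.3) is the conformality condition of that theory. Aligning flux with the Hodge decomposition is standard for Calabi–Yau manifolds [4], as is treating large fluxes as nearly continuous [5]. The new ingredient is the flux (4.3), which stays stable when the axions and volumes respond.

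### 1.2. What is controlled

We adopt the physical assumptions of [1]. The seven-brane positions are taken to be fixed, their induced tension is taken to be a constant $-N$, and warping and Kaluza–Klein modes are dropped. Given the resulting potential, our arguments are exact.

We do not establish a ten-dimensional solution. In microscopic control the model remains behind the Calabi–Yau candidates of [6], and behind the M-theory model of [7], which includes localized sources and Kaluza–Klein modes. Those minima are located numerically. Here we give an analytic existence proof for an infinite family of topologies.

## 2. Fluxes on three Riemann surfaces

### 2.1. The potential

Set $2\pi\sqrt{\alpha'}=1$. Let $g$ be the string coupling, and let $\rho_r$ be the volume of $\Sigma_s\times\Sigma_t$ in ten-dimensional Einstein frame. Write $L_r=H^1(\Sigma_r,\mathbb R)$, with the Hodge inner product $(\eta,\eta')=\int\eta\wedge*\eta'$.

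The three-form fluxes $H,F$ are integer classes in $L_1\otimes L_2\otimes L_3$ with $\int H\wedge F=Q$. The five-form flux is specified by three integer classes $f_r\in L_r$, each wedged with the unit volume classes of the other two surfaces. We write $\tilde f_r$ for the corresponding components of $F_5+\frac12B_2\wedge F-\frac12C_2\wedge H$. One-form flux, which is optional in [1], is set to zero throughout.

In units of $M_P^4/8\pi$ the potential is

$$U=\frac{E}{\rho_1\rho_2\rho_3},\qquad E=\sum_r(A_r+P_r)+T-N,\tag{2.1}$$

where

$$A_r=(a_r+gd_r)\rho_r,\qquad P_r=\frac{\|\tilde f_r\|^2}{2\rho_r},\qquad T=\frac{\|H\|^2}{2g}+\frac g2\|F-C_0H\|^2 .$$

Here $a_r=8\pi(h_r+n_7-1)$ accounts for the curvature and for $n_7$ sets of 24 $(p,q)$ branes or antibranes. The number $d_r\ge0$ counts additional D7-branes and anti-D7-branes. For $d_r=0$ this is the potential of §4.3 of [1], with its axion couplings and numerical factors restored. The string-frame areas used there satisfy $V_sV_t=g\rho_r$.

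On one surface, choose a symplectic basis $\alpha_i,\beta_i$ of integer one-forms. The normalized holomorphic forms are $\omega_i=\alpha_i+\Omega_{ij}\beta_j$. For $\eta=m_i\alpha_i+n_i\beta_i$, the flux energy computed in [1] can be written

$$\|\eta\|^2=(n-\Omega m)^\dagger(\mathrm{Im}\,\Omega)^{-1}(n-\Omega m).\tag{2.2}$$

If $\eta^{1,0}=z_i\omega_i$, then $m=z+\bar z$ and $n-\Omega m=-2i(\mathrm{Im}\,\Omega)\bar z$. Differentiating at fixed $m,n$ gives

$$\delta\|\eta\|^2=4\,\mathrm{Im}\,(z^T\delta\Omega\,z).\tag{2.3}$$

### 2.2. Eliminating the two-form axions

Let $W_r\subset L_r$ be the smallest subspace with $H,F\in W_r\otimes L_s\otimes L_t$. Wedging $H$ or $F$ with a two-form in $L_s\otimes L_t$ contracts two indices with nondegenerate intersection forms and leaves an element of $W_r$. Wedging with the volume class of a surface gives zero.

As $B_2$ and $C_2$ vary, each $\tilde f_r$ therefore ranges independently over all of $f_r+W_r$. The potential is a strictly convex quadratic function of these shifts. We may minimize over them first, without changing the local minima or their nondegeneracy. This gives

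$$P_r=\frac{\mathrm{dist}(f_r,W_r)^2}{2\rho_r}.\tag{2.4}$$

The important case is $W_r=\gamma_r^\perp$, where $\gamma_r$ is a primitive integer class and

$$\gamma^\perp=\Big\{\eta:\int\eta\wedge\gamma=0\Big\}.$$

This hyperplane contains $\gamma$, and its Hodge normal is $*\gamma$. Hence

$$P_r=\frac{k_r^2}{2\rho_r\|\gamma_r\|^2},\qquad k_r=\int f_r\wedge\gamma_r ,\tag{2.5}$$

and $k_r$ can be any integer.

We choose the basis so that $\gamma=\beta_1$. Then $\gamma^\perp$ is the hyperplane $m_1=0$. By (2.2), *the inner product on $\gamma^\perp$ does not depend on $\mathrm{Re}\,\Omega_{11}$.*

### 2.3. Period matrices at higher genus

We use two classical facts [8]. Rauch's formula states that a Beltrami differential $\mu$ changes the periods by $\delta\Omega_{ij}\propto\int\mu\,\omega_i\omega_j$. Noether's theorem states that, for a surface which has genus two or is not hyperelliptic, the products $\omega_i\omega_j$ span the $3h-3$ dimensional space of holomorphic quadratic differentials.

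Such surfaces are dense, and at them the period map is an immersion. For $h=2,3$ we have $3h-3=h(h+1)/2$, so the $\Omega_{ij}$ are local coordinates.

For $h\ge4$ we have $h(h+1)/2>3h-3$, so there is a nonzero symmetric relation $q_{ij}\omega_i\omega_j=0$. By Rauch's formula, every deformation of the surface obeys $q_{ij}\delta\Omega_{ij}=0$.

The entry $q_{11}$ is the value of this quadratic form on the period vector of the cycle dual to $\gamma$. The period vectors form a full lattice in $\mathbb C^h$, so the form cannot vanish on all the primitive ones. Thus we can choose $\gamma$ so that $q_{11}\ne0$. With this choice, *no deformation of the surface changes $\Omega_{11}$ alone at first order.*

## 3. The tadpoles: constraints and strategy

We now derive Result A. Suppose we are at a local minimum with $E>0$.

*The volumes*

Rescale $\rho_r\to\rho_re^{-u_r}$ with everything else fixed. Then

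$$U\propto e^{u_1+u_2+u_3}\Big[\sum_r(A_re^{-u_r}+P_re^{u_r})+T-N\Big].$$

Stationarity gives

$$A_r=P_r+E,\qquad N=T+2\sum_rP_r+2E.\tag{3.1}$$

The Hessian has diagonal entries $2P_r$ and off-diagonal entries $-E$. It must be positive semidefinite. Its $2\times2$ minors and its value on $(1,1,1)$ give

$$4P_rP_s\ge E^2,\qquad 3E\le\sum_rP_r.\tag{3.2}$$

Every $P_r$ is therefore positive, and (2.4) forces $W_r\ne L_r$. This is part 1. Generic three-form flux would let the axions cancel the five-form entirely.

*The complex structures*

Expand $H$ and $F-C_0H$ in an orthonormal basis of $L_s\otimes L_t$. As functions of the complex structure of $\Sigma_r$, with all other fields fixed, the energies take the form

$$P_r=\tfrac12\|\eta_0\|^2,\qquad T=\tfrac12\sum_{I\ge1}\|\eta_I\|^2$$

for fixed real classes $\eta_I$. By (2.3) and Rauch's formula, stationarity under every $\mu$ requires

$$\sum_{I\ge0}(\eta_I^{1,0})^2=0\tag{3.3}$$

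at every point of $\Sigma_r$. Hence $|\eta_0^{1,0}|^2\le\sum_{I\ge1}|\eta_I^{1,0}|^2$ pointwise, and integration gives $P_r\le T$.

Now (3.2) gives $E\le T$, and (3.1) gives $T<N\le9T$. Also $T\ge\|H\|\,\|F-C_0H\|\ge|Q|$. This is part 2. Physically, a dominant five-form would deform the surfaces until it no longer dominated.

*Low genus*

Since $W_r$ is a proper rational subspace, it lies in $\gamma^\perp$ for some primitive $\gamma$. If it has codimension one, (2.5) applies. If its codimension is larger, we can choose $\gamma$ so that $f_r\in\gamma^\perp$ as well. In either case the reduced potential uses only the inner product on $\gamma^\perp$, so it is independent of $\mathrm{Re}\,\Omega_{11}$.

Let $h_r\le3$. If the differential of the period map is invertible, this is a flat direction of the surface itself. If it is not, there is a complex coordinate $w$ along which $\delta\Omega=O(w^2)$. Since $\Omega$ is holomorphic, $\delta U=\mathrm{Re}(bw^2)+O(|w|^3)$ for some constant $b$. In neither case is the Hessian positive definite. This is part 3.

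These constraints suggest how to proceed. With $W_r=\gamma_r^\perp$, the surviving five-form points along $*\gamma_r$. Its contribution to (3.3) is cancelled by a three-form of equal energy along $\gamma_r$, and the single class $\gamma_1\wedge\gamma_2\wedge\gamma_3$ does this on all three surfaces. The remaining directions can be held by the real part of a holomorphic three-form, whose contributions to (3.3) cancel among themselves.

## 4. De Sitter minima at every genus

We first construct exact minima with real flux coefficients, and then quantize them.

### 4.1. The ingredients

Choose a point of $\mathcal O$ at which each surface has genus two or is not hyperelliptic. Let $g_*$ and $C_*$ be its coupling and RR scalar. Choose the $\gamma_r$ as in §2.3 when $h_r\ge4$, and arbitrarily otherwise. All norms and Hodge stars in this subsection are evaluated at this point.

Put $e_r=\gamma_r/\|\gamma_r\|$. Let $L_r'$ be the span of the real and imaginary parts of $\omega_2,\dots,\omega_{h_r}$. It lies in $\gamma_r^\perp$ and is preserved by $*$, so we have orthogonal decompositions

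$$L_r=L_r'\oplus\mathbb Re_r\oplus\mathbb R\,{*e_r},\qquad\gamma_r^\perp=L_r'\oplus\mathbb Re_r .$$

Take a holomorphic three-form

$$\Theta=\sum_{i,j,l\ge2}t_{ijl}\,\omega_i^{(1)}\wedge\omega_j^{(2)}\wedge\omega_l^{(3)} .\tag{4.1}$$

We require that $t$, viewed as a matrix whose rows are labelled by the index belonging to $\Sigma_r$, have rank $h_r-1$ for each $r$. Under our condition on the genera, a generic $t$ has this property. For equal genera one can take $t_{ijl}\propto\delta_{ij}\delta_{jl}$. Normalize $\psi=\mathrm{Re}\,\Theta$ to unit norm. Then $*\psi=\pm\mathrm{Im}\,\Theta$ and $\int\psi\wedge*\psi=1$.

Next we choose the energies. Define

$$\hat a_r=a_r+g_*d_r,\qquad\theta_r=g_*d_r/\hat a_r\in[0,1].$$

Fix $\lambda\in[0,1/5)$, and for $P>0$ set

$$E_*=\lambda P,\qquad A=P+E_*,\qquad\Delta=P+A\sum_r\theta_r .$$

Determine $P$, and then $T_H$ and $T_F$, by

$$N=\sqrt{Q^2+\Delta^2}+7P+2E_*,\qquad T_{H,F}=\tfrac12\Big(\sqrt{Q^2+\Delta^2}\pm\Delta\Big).\tag{4.2}$$

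The right side of the first equation increases from $|Q|$ to infinity with $P$. So there is a unique solution when $|Q|<N$. Under (1.1) it satisfies $\delta N/12\le P\le N/8$. Note that $4T_HT_F=Q^2$.

The fluxes are

$$\begin{aligned}H&=\sqrt{2g_*T_H}\;\psi,\\ F&=C_*H+\frac{Q}{\sqrt{2g_*T_H}}\,{*\psi}+\sqrt{\frac{2P}{g_*}}\;e_1\wedge e_2\wedge e_3,\\ k_r&=\|\gamma_r\|\sqrt{2P\rho_{r*}},\qquad\text{where }\rho_{r*}=A/\hat a_r .\end{aligned}\tag{4.3}$$

They obey $\int H\wedge F=Q$. By the rank condition, $H$ involves all of $L_r'$, and the last term of $F$ adds $e_r$. Thus $W_r=\gamma_r^\perp$, and (2.5) applies.

### 4.2. Expanding the potential

For now let the period matrices vary over the whole Siegel upper half space, whether or not they come from surfaces. The general inner product on $L_r$ is then $(\eta,e^{X_r}\eta')$, where $X_r$ is real, symmetric and anticommutes with $*$. In particular $X_r$ exchanges the $(1,0)$ and $(0,1)$ forms. Write

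$$\rho_r=\rho_{r*}e^{-u_r},\qquad g=g_*e^\sigma,\qquad C_0=C_*+\chi,\qquad\phi_r=\log(e_r,e^{X_r}e_r),$$

and put $u=\sum_ru_r$ and $\phi=\sum_r\phi_r$. A subscript $X$ denotes the deformed inner product, extended complex bilinearly. The symbol $O(3)$ means third order in these variables.

At $X=0$ we have $(\omega_i,\omega_j)=0$ and $(\omega_i,e_r)=0$ for $i,j\ge2$. Each term of $(\Theta,\Theta)_X$ or of $(\Theta,e_1\wedge e_2\wedge e_3)_X$ is a product of three such factors. Both quantities are therefore $O(3)$.

In $(\bar\Theta,\Theta)_X$ only even powers of each $X_r$ contribute. It follows that

$$\|\psi\|_X^2=1+\Xi+O(3),\qquad\|{*\psi}\|_X^2=1+\Xi+O(3),\qquad\Xi=\tfrac14\sum_r\|X_r\Theta\|^2,$$

where the last norm is Hermitian. The three classes $\psi$, $*\psi$ and $e_1\wedge e_2\wedge e_3$ remain orthogonal up to $O(3)$. The last has squared norm exactly $e^\phi$.

Substituting in (2.1) and (2.5) gives

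$$\begin{aligned}E={}&\sum_r\Big[Ae^{-u_r}(1-\theta_r+\theta_re^\sigma)+Pe^{u_r-\phi_r}\Big]+Pe^{\sigma+\phi}\\&+(T_He^{-\sigma}+T_Fe^\sigma)(1+\Xi)+g_*^2T_H\chi^2-N+O(3).\end{aligned}\tag{4.4}$$

By (4.2) the constant term is $E_*$. The terms linear in $\phi_r$ cancel. The coefficient of $\sigma$ is $\Delta-T_H+T_F=0$. The only remaining linear term is $-E_*u$, which is cancelled by the prefactor in $U\propto e^uE$.

We are therefore at a critical point, and $e^uE=E_*+\frac12\mathcal M+O(3)$ with

$$\begin{aligned}\mathcal M={}&P\sum_r(u_r-\phi_r)^2+P(\sigma+\phi)^2+(T_H+T_F)\sigma^2-E_*u^2\\&+A\sum_r\big[(1-\theta_r)u_r^2+\theta_r(u_r-\sigma)^2\big]+2(T_H+T_F)\,\Xi+2g_*^2T_H\chi^2 .\end{aligned}\tag{4.5}$$

Here $\phi_r$ may be replaced by its linear part $(e_r,X_re_r)$.

### 4.3. Metastability

Only one term of (4.5) is negative. Since $u=\sum_r(u_r-\phi_r)+(\sigma+\phi)-\sigma$, the Cauchy–Schwarz inequality gives

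$$u^2\le5\Big[\sum_r(u_r-\phi_r)^2+(\sigma+\phi)^2+\sigma^2\Big].$$

We have $T_H+T_F\ge\Delta\ge P$. So the first line of (4.5) is at least $(1-5\lambda)P$ times the bracket, and $\mathcal M\ge0$.

Suppose $\mathcal M=0$. The bracket vanishes, so $\sigma=0$ and $\phi_r=u_r$. The second line then gives $u_r=0$, $\chi=0$ and $X_r\Theta=0$. By the rank condition, $X_r$ annihilates $L_r'$. It is therefore a traceless symmetric matrix on the plane spanned by $e_r$ and $*e_r$, and its diagonal entries vanish because $\phi_r=0$.

This leaves one real null direction for each surface. It must be the known flat direction $\mathrm{Re}\,\Omega_{11}$.

Now restrict to period matrices of actual surfaces. Since the gradient vanishes on the whole Siegel space, the restricted Hessian is the pullback of $\mathcal M$. For $h_r\ge4$, §2.3 shows that the tangent space injects and meets the null direction only at zero. For $h_r\le3$, we use the $\Omega_{ij}$ as coordinates and omit $\mathrm{Re}\,\Omega_{11}$, on which the potential does not depend. In the remaining variables the Hessian is positive definite.

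For $0<\lambda<1/5$ we have obtained a de Sitter minimum.

### 4.4. Quantizing the fluxes

Arbitrary rounding would enlarge $W_r$ and destroy the minimum. We must round within the lattice

$$\Lambda=\bigotimes_r\big(\gamma_r^\perp\cap H^1(\Sigma_r,\mathbb Z)\big),$$

which has rank $D$. Fluxes in $\Lambda\otimes\mathbb R$ close to (4.3) still have $W_r=\gamma_r^\perp$, because maximal rank is an open condition.

*Scaling*

Set

$$H=\sqrt N\,\hat H,\qquad F=\sqrt N\,\hat F,\qquad k_r=\frac{N\hat k_r}{\sqrt{\hat a_r}},\qquad\rho_r=\frac{N\hat\rho_r}{\hat a_r}.$$

Then $U=\hat a_1\hat a_2\hat a_3N^{-2}\hat U$, where $\hat U$ is the same potential with $N=\hat a_r=1$. Its only parameters are $\hat H,\hat F,\hat k_r$ and $\theta_r$, and it depends on them smoothly.

Take $\lambda=1/10$. The rescaled solution (4.3) depends only on the point

$$(Q/N,\theta_1,\theta_2,\theta_3)\in[-1+\delta,1-\delta]\times[0,1]^3 .$$

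This set is compact. It therefore suffices to prove Result B in a neighborhood of each of its points $(q^0,\theta^0)$, and then to take a finite subcover.

By the implicit function theorem, the minimum persists in $\mathcal O$, with positive energy and positive Hessian, throughout an open neighborhood of the rescaled parameters. By (1.1), this neighborhood contains of order $N/\sqrt{\hat a_r}$ integer values of each $k_r$. It remains to count the pairs $(H,F)$.

*Gauss' law*

Move the center $(\hat H^0,\hat F^0)$ slightly within the neighborhood so that $\hat H^0$ is rational and $\int\hat H^0\wedge\hat F^0=q^0$ still holds.

The intersection form on $\Lambda$ vanishes on basis monomials containing a factor $\beta_1$. It is unimodular on the span of the other $D'=\prod_r(2h_r-2)\ge8$ monomials, and $\hat H^0$ has a nonzero component there. So we can choose integer coordinates $x_i$ for $H$ and $y_i$ for $F$ in which

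$$\int H\wedge F=\sum_{i=1}^{D'}x_iy_i,\qquad x_1^0\ne0,\qquad x_2^0=x_3^0=0 .$$

Put $R=\sqrt N$, fix a small $\varepsilon$, and suppose $|Q/N-q^0|<\varepsilon$. For large $R$ we build solutions in three steps.

1. Choose coprime $x_2,x_3\in[\varepsilon R,2\varepsilon R]$; a positive fraction of such pairs are coprime. Choose the other $x_i$, and the $y_i$ with $i\ge4$, within $\varepsilon R$ of $Rx_i^0$ and $Ry_i^0$. With $y_i=Ry_i^0$ for $i\le3$, Gauss' law fails by $O(\varepsilon R^2)$.

2. Since $|x_1|$ is of order $R$, shifting $y_1$ by $O(\varepsilon R)$ removes this error. The error stays below $\varepsilon^2R^2$ on an interval of length of order $\varepsilon^2R$. Choose any integer $y_1$ in that interval.

3. Gauss' law is now a line in the $(y_2,y_3)$ plane, passing within $\varepsilon R$ of $R(y_2^0,y_3^0)$. Because $x_2$ and $x_3$ are coprime, the line contains integer points, spaced by less than $3\varepsilon R$. Choose the nearest.

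Every rescaled coordinate has moved by $O(\varepsilon)$, so for small $\varepsilon$ these fluxes lie in the required neighborhood. Their number is at least a constant times $R^D\cdot R^{D-3}\cdot R=N^{D-1}$. Multiplying by the number of choices of the $k_r$ gives (1.2).

Axion shifts do not change the $k_r$. The mapping class groups, $SL(2,\mathbb Z)$ and the permutations of the factors act properly discontinuously on the moduli, and our minima lie in a fixed compact set. These identifications therefore reduce the count by at most a constant factor. This completes the proof of Result B.

*Small cosmological constant and anti de Sitter minima*

Repeat the argument with $\lambda=0$. The minimum value of $\hat U$ vanishes at (4.3) and has a strictly positive derivative with respect to $\hat k_1$. One flux unit changes $\hat k_1$ by $\sqrt{\hat a_1}/N$. Stepping through the zero gives anti de Sitter minima on one side, and on the other a de Sitter minimum with

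$$0<\hat U\le O\big(\sqrt{\hat a_1}/N\big).$$

The positive eigenvalues of the Hessian of $\hat U$ stay bounded away from zero. The Hubble scale can thus be parametrically smaller than the moduli masses.

*An explicit example*

Our proof does not evaluate $K$, but at genus two the construction can be carried out by hand. Take $n_7=2$, $d_r=0$ and $Q=0$. Then $a_r=24\pi$, and the estimate $N=24^2n_7^3$ of [1] gives $N=4608$.

On each surface let $\Omega_{12}=1/2$ and $\Omega_{22}=i/2$. Since $\Omega_{12}\notin\mathbb Z+\Omega_{22}\mathbb Z$, no even theta constant vanishes identically in $\Omega_{11}$. The surface is therefore smooth outside a discrete set of values of $\Omega_{11}$. The form $\omega=2\alpha_2+\beta_1+i\beta_2$ is holomorphic. Choose the integer fluxes

$$H=2\,\mathrm{Re}(\omega\otimes\omega\otimes\omega),\qquad F=864\,\beta_1\otimes\beta_1\otimes\beta_1,\qquad k_r=46 .$$

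Here $\|H\|^2=128$ and $\|\beta_1\|^2=1/\mathrm{Im}\,\Omega_{11}$. Equations (4.2) and (4.3) become

$$g=\frac{64}P,\qquad\mathrm{Im}\,\Omega_{11}=\frac{288}{P^{2/3}},\qquad E_*=2304-4P,$$

$$P^{5/3}(2304-3P)=24\pi\cdot144\cdot46^2 .$$

The right side is $2.2974\times10^7$. The left side is $2.2968\times10^7$ at $P=576$ and $2.3021\times10^7$ at $P=575$. So there is a root with $0<E_*<4$, well inside the stable range. It is a de Sitter minimum with $g\approx0.11$ and $\mathrm{Im}\,\Omega_{11}\approx4.2$.

### 4.5. The size of corrections

Take equal genera and equal sources, and let $V=(g^3\rho_1\rho_2\rho_3)^{1/2}$ be the string-frame volume. At our minima $\rho_r$ is of order $N/\hat a$, with constants depending only on $\delta$. Define

$$\kappa=\sqrt{\frac{(a+gd)^3}{gN}},$$

so that $gN/V$ is of order $\kappa$. The five expansion parameters examined in §4.5 of [1] then satisfy

$$\frac h{V^{1/3}},\quad\frac{\|H\|^2}V,\quad\frac{g^2\|F-C_0H\|^2}V,\quad\frac{g^2\|\tilde f_r\|^2}{V^{5/3}}\ \lesssim\ \kappa,\qquad\frac{g^2N}V\lesssim g\kappa .$$

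Thus giving up the hierarchy $T\ll N$ costs nothing: $\kappa\ll1$ was already the strongest requirement in [1].

No other choice of flux improves this scaling. At any de Sitter minimum, (3.1) and (3.2) give $\sum_rA_r\le\frac34(N-T)$. Hence $A_1A_2A_3\le(N/4)^3$, which is equivalent to $gN/V\ge8\kappa$.

With $(p,q)$ branes alone, $N\propto n_7^3$ and $\kappa$ cannot be made parametrically small. It was suggested in [1] that D7 pairs could contribute $N\simeq\nu d^3$ with $\nu>0$. If they do, Result B applies at large $d$, with their tension and its force on the dilaton included, and $\kappa\to g/\sqrt\nu$. Taking $g$ small then gives a sequence of minima along which all five parameters tend to zero. The string-frame area per seven-brane remains of order $\sqrt\nu$, however, so this limit does not by itself control the open-string sector.

## 5. Discussion

The potential of [1] does have de Sitter minima, and from genus four onward they fix the volumes, the complex structures and the axiodilaton. They require three-form flux of less than maximal rank, carrying a finite fraction of the energy.

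### 5.1. Counting vacua

The estimate in §5.1 of [1] counts a ball in the full flux space. By Result A, almost none of the three-form fluxes in $L_1\otimes L_2\otimes L_3$ support a de Sitter minimum of (2.1). Those that do lie on a proper algebraic subvariety. Equation (1.2) replaces the estimate by a proven lower bound, with Gauss' law and stability imposed. At genus four it is of order $N^{345}/(a+d)^{3/2}$.

### 5.2. Additional axion masses

Seven-brane couplings omitted from (2.1) could give masses to $B_2$ and $C_2$. This would modify the derivation of Result A, but our minima at $h_r\ge4$ survive.

To see this, choose $f_r$ to be an integer class nearest to the $\tilde f_r\propto*\gamma_r$ of the real solution. Setting the axions to zero is then optimal up to an error in $\hat U$ which vanishes as $K\to\infty$. Now add to $E$ any positive definite quadratic form in these axions, depending continuously on the moduli. The energy cannot decrease anywhere on a small closed ball around our minimum, and it is unchanged at the center when the axions vanish. For large $K$ the new minimum over the ball is therefore interior and positive.

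### 5.3. Ten dimensions

The main open problem is to lift these minima. Douglas and Kallosh [9] showed that everywhere negative internal curvature requires significant warping or large stringy corrections. Here the flux densities vary across the surfaces and compete with the other terms, so the omitted modes are sourced, and we have not bounded their response. The explicit fluxes (4.3) and the Hessian (4.5) give a definite configuration about which to attempt an analysis like that of [7].
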